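\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,parskip}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}{Key Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofc}{\begin{proof}[Proof of Claim]}{\end{proof}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em}
\newcommand{\ww}{\overline{w}}
\newcommand{\yy}{\overline{y}}
\newcommand{\PP}{\mathsf{P}}

\title{$(P_5,K_4)$-free graphs are recolorable in linearly many steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $(P_5,K_4)$-free graph $G$ is recolorable. Moreover, for every $\ell>\chi(G)$, any $\ell$-coloring of $G$ can be turned into any other while each vertex changes color a bounded number of times, so the reconfiguration graph has linear diameter. This strengthens the theorem of Echeverr\'ia and Henderschedt on $(2K_2,K_4)$-free graphs, and the proof uses neither that theorem nor a computer. As a consequence, we determine all pairs $(F,K_t)$ for which every $(F,K_t)$-free graph is recolorable.
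\end{abstract}

\section{Introduction}

Graphs are finite and simple, and colorings are proper. The \emph{reconfiguration graph} $\mathcal R_\ell(G)$ has a vertex for each coloring of $G$ from a palette of $\ell$ colors, and an edge for each pair of colorings that disagree at a single vertex. A graph $G$ is \emph{recolorable} if $\mathcal R_\ell(G)$ is connected whenever $\ell>\chi(G)$. It is \emph{$(F_1,\dots,F_t)$-free} if none of the $F_i$ is an induced subgraph of it.

Belavadi, Cameron, and Merkel~\cite{BCM} showed that all $F$-free graphs are recolorable exactly when $F$ is an induced subgraph of $P_4$ or $P_3+P_1$. For two forbidden graphs on four vertices, the work of Belavadi and Cameron~\cite{BC} left one pair open, namely $(2K_2,K_4)$. Belavadi, Cameron, and Hildred~\cite{BCH} handled its $3$-colorable members. Echeverr\'ia and Henderschedt~\cite{EH1,EH2} then proved that all $(2K_2,K_4)$-free graphs are recolorable. Their proof is computer-assisted and states no bound on the diameter.

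Every $2K_2$-free graph is $P_5$-free. In this larger class, recolorability is known for $3$-colorable graphs, by Lei, Ma, Miao, Shi, and Wang~\cite{LMMSW}, and for several subclasses, such as $(P_5,\text{diamond})$-free graphs~\cite{BCS}. Our main result contains the theorems of~\cite{EH2} and~\cite{LMMSW} just quoted, and adds a linear bound to both.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every $(P_5,K_4)$-free graph $G$ and every $\ell>\chi(G)$, any two $\ell$-colorings of $G$ are joined in $\mathcal R_\ell(G)$ by a walk that recolors each vertex at most $c$ times. In particular, $G$ is recolorable and $\mathcal R_\ell(G)$ has diameter at most $c\,|V(G)|$.
\end{theorem}

A cyclic shift of the colors changes every vertex, so the diameter is at least $|V(G)|$. We make no attempt to optimize $c$. The following corollary shows that $P_5$ cannot be replaced by a larger graph, nor $K_4$ by a larger clique.

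\begin{corollary}\label{cor:dichotomy}
Let $F$ be a graph and let $t\ge3$. Every $(F,K_t)$-free graph is recolorable if and only if either $t\le4$ and $F$ is an induced subgraph of $P_5$, or $t\ge5$ and $F$ is an induced subgraph of $P_4$ or $P_3+P_1$.
\end{corollary}

A \emph{blow-up of $C_5$} consists of five nonempty independent \emph{parts} $X_0,\dots,X_4$, where $X_i$ is complete to $X_{i\pm2}$ and anticomplete to $X_{i\pm1}$, with indices modulo $5$. Note that with this indexing, \emph{consecutive parts are nonadjacent}. The proof of Theorem~\ref{thm:main} relies on the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \cite{ELMM,GH} Every $(P_5,K_4)$-free graph is $5$-colorable, and every $(2K_2,K_4)$-free graph is $4$-colorable.
\item \cite{Sumner} Every connected $(P_5,K_3)$-free graph is bipartite or a blow-up of $C_5$.
\item \cite[Section~4]{BCH} Any two $4$-colorings of a $3$-chromatic $2K_2$-free graph $G$ are joined in $\mathcal R_4(G)$ by a walk that recolors each vertex at most $14$ times.
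\end{enumerate}
\end{theorem}

Part (iii) is stated in~\cite{BCH} as a diameter bound, and is proved there in the form above.

The \emph{cost} of a walk in $\mathcal R_\ell(G)$ is the largest number of times that it recolors one vertex. A recoloring is \emph{cheap} if its cost is bounded by an absolute constant. We use induction on $k=\chi(G)$. The inductive step amounts to \emph{settling} every $(k+1)$-coloring, by which we mean recoloring it cheaply, within its palette, until only $k$ colors are used. Four key lemmas, proved under the induction hypothesis, accomplish this. The first two treat $2K_2$-free graphs. Here $W_5$ is a $5$-cycle together with a vertex adjacent to all of it.

\begin{keylemma}\label{key:nowheel}
Every $5$-coloring of a $4$-chromatic $(2K_2,K_4,W_5)$-free graph can be settled.
\end{keylemma}

\begin{keylemma}\label{key:wheel}
Every $5$-coloring of a $(2K_2,K_4)$-free graph containing a $W_5$ can be settled.
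\end{keylemma}

A vertex outside a set $B$ is \emph{mixed} on $B$ if it has both a neighbor and a nonneighbor in $B$, and $B$ is \emph{homogeneous} if no vertex is mixed on it. A \emph{cluster} is a connected homogeneous set $B\ne V(G)$ with $|B|\ge2$. Its \emph{width} is the number of inclusion-maximal members of $\{N(s):s\in N(B)\}$. In the next two lemmas, $G$ is a connected $(P_5,K_4)$-free graph with $\chi(G)=k\ge3$.

\begin{keylemma}\label{key:cluster}
Let $B$ be a cluster of $G$. Suppose that $k=5$, or that $\chi(B)=k-1$, or that $k=4$ and $B$ has width $3$. Then every $(k+1)$-coloring of $G$ can be settled.
\end{keylemma}

\begin{keylemma}\label{key:separator}
Suppose that every cluster of $G$ is bipartite, and that $G$ has an induced $2K_2$ with neither edge inside a cluster. Then $k\le4$, and every $(k+1)$-coloring of $G$ can be settled.
\end{keylemma}

Section~\ref{sec:tools} contains the general reductions. Key Lemmas~\ref{key:nowheel} and~\ref{key:wheel} are proved in Sections~\ref{sec:nowheel} and~\ref{sec:wheel}, and the other two in Section~\ref{sec:clusters}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:dichotomy}.

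\section{Recoloring reductions and the structure of $(P_5,K_4)$-free graphs}\label{sec:tools}

We write $u\sim v$ for adjacency and identify vertex sets with the subgraphs they induce. A \emph{class} is a color class. Let $\PP(k)$ be the following statement.
\begin{quote}
For every $k$-colorable $(P_5,K_4)$-free graph and every $\ell>k$, any two $\ell$-colorings are joined by a cheap walk.
\end{quote}
Clearly $\PP(1)$ holds. From now on, $2\le k\le5$, we assume $\PP(j)$ for all $j<k$, and all graphs are $(P_5,K_4)$-free. In a $k$-chromatic graph $G$, an independent set $I$ is \emph{good} if $\chi(G-I)<k$.

The first three lemmas are quantitative forms of reductions from~\cite{BC,BCH,EH1,EH2}.

\begin{lemma}\label{lem:step}
If every $(k+1)$-coloring of every connected $k$-chromatic graph can be settled, then $\PP(k)$ holds.
\end{lemma}

\begin{proof}
Take an $\ell$-coloring of a $k$-colorable graph $G$, and consider the subgraph induced by any $k+1$ classes. In each component, the hypothesis or $\PP(k-1)$ lets us free one of these colors cheaply. By moving one more class, we can free the same color in all components. After at most $k$ such rounds, either at most $k$ colors are used or $k$ colors are unused. In the latter case, recolor $G$ with the unused colors, at cost one.

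It remains to join two colorings $\varphi,\varphi'$ that each use at most $k$ colors. Let $\beta$ be unused by $\varphi$. Let $I$ be the class of $\beta$ in $\varphi'$ if that class is nonempty, and any nonempty class of $\varphi'$ otherwise. Starting from $\varphi$, give $I$ the color $\beta$. Use $\PP(k-1)$ with the other colors to reach $\varphi'$ on $G-I$, and then give $I$ its final color.
\end{proof}

\begin{lemma}\label{lem:good}
A $(k+1)$-coloring of a $k$-chromatic graph $G$ can be settled if one of its classes is contained in a good set $I$.
\end{lemma}

\begin{proof}
Give all of $I$ the color of that class, and apply $\PP(k-1)$ to $G-I$ with the other $k$ colors.
\end{proof}

A \emph{retraction} is a homomorphism $r$ from $G$ to an induced subgraph $G'$ that fixes $G'$ pointwise. Then $\chi(G')=\chi(G)$, and $G'$ is connected if $G$ is. A \emph{fold} deletes a set of vertices in such a way that each deleted $u$ has a retained $r(u)$ with $N(u)\subseteq N(r(u))$. We put $r(u)=u$ for retained $u$. A graph is \emph{reduced} if no vertex can be deleted by a fold. To \emph{fold a set $Y$} is to keep one vertex of $Y$ for each inclusion-maximal member of $\{N(y):y\in Y\}$, and to delete the rest of $Y$.

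\begin{lemma}\label{lem:fold}
If $r\colon G\to G'$ is a retraction and $\varphi=\varphi\circ r$, then every walk starting at $\varphi|_{G'}$ lifts to a walk of the same cost starting at $\varphi$, and the two final colorings use the same colors. Every fold $r$ is a retraction, and any coloring $\varphi$ can then be recolored to $\varphi\circ r$ at cost one.
\end{lemma}

\begin{proof}
Whenever $x\in V(G')$ is recolored, recolor the independent set $r^{-1}(x)$ in the same way. If $r$ is a fold and $u\sim u'$, then $\{u,r(u)\}$ is complete to $\{u',r(u')\}$. So $r$ is a homomorphism, and the vertices $u$ may take the colors $\varphi(r(u))$ in any order.
\end{proof}

Thus we may perform a bounded number of folds before settling a coloring.

A connected bipartite $P_5$-free graph with at least two vertices has a \emph{dominating edge}, that is, an edge each end of which is complete to the opposite side. Indeed, two vertices with a common neighbor have nested neighborhoods. So a vertex of maximum degree on its side has no vertex at distance three.

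\begin{lemma}\label{lem:eliminate}
Let a triangle-free graph $F$ be colored from $\Gamma\cup\{\alpha\}$, where $\alpha\notin\Gamma$ and $|\Gamma|\ge\max\{2,\chi(F)\}$. Then $\alpha$ can be removed from $F$ at cost one, assigning only colors from $\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $F$ is connected and has an edge. If $F$ is bipartite, some end $y$ of a dominating edge is not colored $\alpha$. Give the side of $y$ the color of $y$, and then give the other side another color of $\Gamma$. If $F$ is a blow-up of $C_5$, we may assume that $\alpha$ occurs only on $X_0\cup X_1$. Make each of $X_2,X_3,X_4$ monochromatic, using a color already on it. Now each of $X_0,X_1$ sees at most two colors and can take a third from $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:laminar}
Let $Y$ be an independent set, and let $v$ be a vertex complete to $Y$ such that no neighbor of $v$ is mixed on $Y$. For $w$ mixed on $Y$, put $Y_w=Y\setminus N(w)$.
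\begin{enumerate}
\item If $w\not\sim w'$, then $Y_w$ and $Y_{w'}$ are nested. If $w\sim w'$, they are equal or disjoint.
\item If $|Y|\ge2$ and no two vertices of $Y$ have nested neighborhoods, then there are pairwise adjacent vertices $t_y$, for $y\in Y$, with $Y_{t_y}=\{y\}$.
\end{enumerate}
In particular, folding $Y$ leaves at most three of its vertices.
\end{lemma}

\begin{proof}
If $w\not\sim w'$, $y\in Y_{w'}\setminus Y_w$ and $y'\in Y_w\setminus Y_{w'}$, then $wyvy'w'$ is an induced $P_5$. If $w\sim w'$, $y\in Y_{w'}\setminus Y_w$ and $y'\in Y_w\cap Y_{w'}$, then $w'wyvy'$ is an induced $P_5$. This proves (i). In (ii), the sets $Y_w$ containing $y$ form a chain by (i), and each $y'\ne y$ is omitted by one of them. So the smallest is $\{y\}$. The vertices $t_y$ are pairwise adjacent by (i), so there are at most three.
\end{proof}

Homogeneous sets were used for recoloring in~\cite{BCS}. Excluding $K_4$ makes their surroundings very rigid.

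\begin{lemma}\label{lem:cluster}
Let $B$ be a cluster of a connected graph $G$, and let $S=N(B)$. Partition $V(G)\setminus S$ into the sets $Q$, $T$, $O$ of vertices that are complete to $S$, mixed on $S$, and anticomplete to $S$, respectively.
\begin{enumerate}
\item $S$ is independent, $B$ is triangle-free, $\chi(B)<\chi(G)$, and Lemma~\ref{lem:laminar} applies to $Y=S$.
\item $O$ is anticomplete to $T$.
\item For $s\in S$, every component of $G-(S\cup N(s))$ is homogeneous. In particular, every component $D$ of $O$ is homogeneous, with $N(D)\subseteq Q$.
\item $B$ has width at most $3$. If it has width $3$, then $O=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b\in B$. Part (i) is immediate, with $b$ in the role of $v$. If $o\in O$ is adjacent to $t\in T$, choose $s,s'\in S$ with $t\sim s$ and $t\not\sim s'$. Then $otsbs'$ is an induced $P_5$, which proves (ii).

For (iii), suppose that $dd'$ is an edge of such a component, and that a vertex $u$ outside it is adjacent to $d$ but not to $d'$. Then $bsudd'$ (if $u\in N(s)$) or $sbudd'$ (if $u\in S$) is an induced $P_5$.

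For (iv), fold $S$, so that at most three vertices remain. Suppose that three remain, say $s_1,s_2,s_3$, and let $t_1t_2t_3$ be the triangle from Lemma~\ref{lem:laminar}, with $t_i\not\sim s_i$. If $O\ne\varnothing$, there is an edge $oq$ with $o\in O$ and $q\in Q$. Any two of the $t_i$ have a common neighbor in $S$, so $q$ is adjacent to at most one of them. Say $q\not\sim t_1,t_2$. Then $oqs_1t_2t_1$ is an induced $P_5$.
\end{proof}

\section{Proof of Key Lemma~\ref{key:nowheel}}\label{sec:nowheel}

\begin{proof}
Since $G$ is $(2K_2,K_4,W_5)$-free, every neighborhood is bipartite. Let $v$ be a vertex of maximum degree, and extend its class to a maximal independent set $I$. By Lemma~\ref{lem:good}, it suffices to show that $G-I$ is $3$-colorable. Suppose that it is not.

The \emph{trace} of $u\notin I$ is the nonempty set $N(u)\cap I$. As $G$ is $2K_2$-free,
\begin{equation}\label{eq:trace}
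\text{nonadjacent vertices of $G-I$ have nested traces.}
\end{equation}
Suppose that $N(x)\cup N(y)=V(G)\setminus I$ for some $x,y\in I$, possibly equal. The sets $N(x)\setminus N(y)$ and $N(y)\setminus N(x)$ are complete to each other, so one of them, say the first, is independent. Since $N(y)$ is bipartite, $G-I$ is $3$-colorable. Hence no two vertices of $I$ together meet all traces.

Vertices with distinct inclusion-minimal traces are adjacent by~\eqref{eq:trace}. It follows that there are exactly three minimal traces $I_1,I_2,I_3$, and that they are pairwise disjoint. Choose $p_i$ with trace $I_i$, so that $p_1p_2p_3$ is a triangle. Choose $x_i\in I_i$, taking $x_i=v$ if $v\in I_i$. Below, $\{i,j,m\}=\{1,2,3\}$.

Let $u\notin I$. If $u\not\sim p_i$, then the trace of $u$ contains $I_i$. If $u\not\sim p_j,p_m$, then its trace is exactly $I_j\cup I_m$, since any further neighbor in $I$ gives a $2K_2$ with $p_jp_m$. In particular, $u$ has a neighbor in the triangle. So $G-I$ is partitioned into the six sets
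\[
D_i=\{u\notin I: u\sim p_j,p_m\},\qquad S_i=\{u\notin I: u\sim p_i,\ u\not\sim p_j,p_m\}.
\]
Each of them is independent, $D_i$ is complete to $I_i$, and $S_1,S_2,S_3$ are pairwise complete by~\eqref{eq:trace}. The sets $D_j$ and $D_m$ lie on opposite sides of one component of the bipartite graph $N(p_i)$. Therefore
\begin{equation}\label{eq:oneside}
\text{each vertex of $S_i$ is anticomplete to $D_j$ or to $D_m$.}
\end{equation}
Give $D_i$ the color $i$. By~\eqref{eq:oneside}, every vertex of $S_i$ has an available color in $\{j,m\}$. As the coloring cannot be completed, we may assume that $S_1,S_2\ne\varnothing$. If $S_3=\varnothing$, then moreover
\begin{equation}\label{eq:conflict}
\text{there are edges $s_1d_2$ and $s_2d_1$ with $s_1\in S_1$, $s_2\in S_2$, $d_1\in D_1$, $d_2\in D_2$.}
\end{equation}
Indeed, if $S_1$ were anticomplete to $D_2$, say, we could color $S_1$ with $2$ and $S_2$ from $\{1,3\}$. If $S_3\ne\varnothing$, choose $s_i\in S_i$ arbitrarily.

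\begin{claim}\label{cl:v}
$v\in\{x_1,x_2,x_3\}$.
\end{claim}

\begin{proofc}
Otherwise $v$ is anticomplete to every $S_i$ and every $p_i$. We have $N(v)\not\subseteq N(p_i)$, since $x_i\in N(p_i)\setminus N(v)$ and $v$ has maximum degree. So $v$ has a neighbor $w_i\in D_i$. For $s\in S_j$ and $s'\in S_m$, the vertex $w_i$ is adjacent to one of $s,s'$, as otherwise $vw_i,ss'$ is a $2K_2$. Hence $w_i$ is complete to $S_j$ or to $S_m$.

Say $w_3$ is complete to $S_1$. By~\eqref{eq:oneside}, $S_1$ is anticomplete to $D_2$, so $S_3\ne\varnothing$ by~\eqref{eq:conflict}. Now $w_2$ is complete to $S_3$, so $S_3$ is anticomplete to $D_1$. In turn, $w_1$ is complete to $S_2$, so $S_2$ is anticomplete to $D_3$. Coloring $S_1,S_2,S_3$ with $2,3,1$ gives a contradiction.
\end{proofc}

\begin{claim}\label{cl:two}
Any two of $x_1,x_2,x_3$ have a common neighbor. If $S_3=\varnothing$, then $d_1\sim x_2$ or $d_2\sim x_1$.
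\end{claim}

\begin{proofc}
Since $s_i\sim x_j,x_m$ and $d_i\sim x_i$, the second statement implies the first. If the second fails, then~\eqref{eq:trace} gives $d_1\sim d_2$, $d_1\sim s_1$ and $d_2\sim s_2$. So $\{s_1,s_2,d_1,d_2\}$ is a $K_4$.
\end{proofc}

\begin{claim}\label{cl:three}
No vertex is adjacent to all of $x_1,x_2,x_3$.
\end{claim}

\begin{proofc}
Such a vertex $w$ lies in some $D_i$. It is anticomplete to $S_i$, since a neighbor $s\in S_i$ would give the $5$-cycle $sx_jp_jp_mx_m$ in $N(w)$.

Suppose that $S_3\ne\varnothing$. The edges $wp_j$ and $s_is_m$ force $w\sim s_m$, and similarly $w\sim s_j$. Then $\{w,s_j,s_m,x_i\}$ is a $K_4$. So $S_3=\varnothing$, and by symmetry $i\in\{1,3\}$.

In both cases $w\not\sim s_1$; when $i=3$ this follows from~\eqref{eq:oneside}. The edges $wp_2$ and $s_1d_2$ then force $w\sim d_2$. If $i=3$, then also $w\sim d_1$ by symmetry, and Claim~\ref{cl:two} makes $\{w,d_2,p_1,x_1\}$ or $\{w,d_1,p_2,x_2\}$ a $K_4$. If $i=1$, the edges $wp_3$ and $s_1s_2$ force $w\sim s_2$. Also $d_2\not\sim x_3$, as otherwise $\{w,d_2,p_3,x_3\}$ is a $K_4$. Hence $d_2\sim s_2$ by~\eqref{eq:trace}, and $N(d_2)$ contains the $5$-cycle $ws_2s_1p_1p_3$, a contradiction.
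\end{proofc}

Let $v=x_i$, and let $u$ be a common neighbor of $x_j$ and $x_m$. By Claim~\ref{cl:three}, $u\not\sim v$. By~\eqref{eq:trace}, a vertex of $N(v)\setminus N(u)$ would be adjacent to all of $x_1,x_2,x_3$. So $N(v)\subsetneq N(u)$, contrary to the choice of $v$.
\end{proof}

\section{Proof of Key Lemma~\ref{key:wheel}}\label{sec:wheel}

The analyses in~\cite{GH,EH1,EH2} sort vertices by their neighbors on a fixed $5$-cycle. We use the whole neighborhood of the center of a wheel in the same way.

\begin{proof}
Here $k=4$. Let $v$ be the center of a $W_5$. By Theorem~\ref{thm:known}(ii), $N(v)$ consists of a blow-up $R=X_0\cup\dots\cup X_4$ of $C_5$ and a set $Z$ of vertices isolated in $N(v)$. Let $M=V(G)\setminus(N(v)\cup\{v\})$, and for $w\in M$ put $\ww=N(v)\setminus N(w)$.

Two sets $\ww,\ww'$ \emph{match} if they are disjoint and their union contains three consecutive parts. They \emph{clash} if some vertex of $\ww\setminus\ww'$ is nonadjacent to some vertex of $\ww'\setminus\ww$. We have the following.
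\begin{enumerate}[label=(W\arabic*),leftmargin=3.4em]
\item If $w\sim w'$, then $\ww$ and $\ww'$ match.
\item If $\ww$ and $\ww'$ clash, then $w\sim w'$, and so they match.
\item If $\ww$ meets $X_{i-1}$ and $X_{i+1}$, then it contains $X_i\cup Z$.
\end{enumerate}
In (W1), a vertex $r\in\ww\cap\ww'$ would give the $2K_2$ with edges $vr,ww'$. Also, the common neighbors of $w,w'$ in $R$ are independent, so they lie in two consecutive parts. Statements (W2) and (W3) are immediate from $2K_2$-freeness.

\begin{claim}
We may assume that $G$ is reduced. Then no $\ww$ contains three consecutive parts, every $\ww$ meets $R$, and $w\sim w'$ if and only if $\ww$ and $\ww'$ match.
\end{claim}

\begin{proofc}
Fold each $X_i$ and $Z$. By Lemma~\ref{lem:laminar}, now $|N(v)|\le18$. If $\ww\supseteq X_{i-1}\cup X_i\cup X_{i+1}$, then $N(w)\subseteq N(x)$ for $x\in X_i$, by (W1) and (W3). Delete all such $w$ by one fold.

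Three consecutive parts induce a connected subgraph of the complement of $G$, so now any two sets that match also clash. Hence $w\sim w'$ exactly when $\ww$ and $\ww'$ match. In particular, $\ww$ determines $N(w)$, and one more fold leaves at most $19+2^{18}$ vertices. A bounded number of further folds gives a reduced graph.

Retractions preserve the existence of a nonbipartite neighborhood. So the reduced graph contains a $W_5$, and we set up the notation afresh in it. The arguments above give the first and third assertions. If $\ww\cap R=\varnothing$, then $w$ has no neighbor in $M$, so $N(w)\subseteq N(v)$, which is impossible.
\end{proofc}

Call $\ww\cap R$ the \emph{arc} of $w$. By (W3), an arc lies within three consecutive parts. If it meets all three, it contains the middle one but is not their whole union. A part is \emph{split} if it has more than one vertex.

\begin{claim}
Each part has at most two vertices, and no two consecutive parts are split. The parts can be ordered internally so that every arc is an interval in the circular order $X_0,X_1,\dots,X_4$.
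\end{claim}

\begin{proofc}
If $|X_i|\ge3$, Lemma~\ref{lem:laminar} gives a triangle in $M$ whose three arcs meet $X_i$. These arcs cover $R$, since $G$ is $K_4$-free. Each is independent, since it is complete to the other two vertices of the triangle. But then none of them meets $X_{i+2}$, a contradiction.

Let $X_0=\{a,b\}$. Since $G$ is reduced, some arc meets $X_0$ exactly in $\{a\}$, and some arc meets it exactly in $\{b\}$. Any two such arcs clash, and so they match. By (W3), each of them lies in $X_0\cup X_1\cup X_2$ or in $X_3\cup X_4\cup X_0$. They cannot both meet $X_1$: otherwise one of them meets $X_2$, and so contains $X_1$. Likewise they cannot both meet $X_4$.

Suppose that among the arcs meeting $X_0$ exactly in $\{a\}$, one meets $X_1$ and another meets $X_4$. Then $\{b\}$ is an arc. To match it, these two arcs contain $X_1\cup X_2$ and $X_3\cup X_4$, respectively. So they intersect and clash, contrary to (W2).

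We may therefore name $a,b$ so that arcs containing $a$ but not $b$ avoid $X_1$, and arcs containing $b$ but not $a$ avoid $X_4$. Put $a$ before $b$. Doing this in each split part makes all arcs intervals.

Finally, suppose that $X_0=\{a,b\}$ and $X_1=\{c,c'\}$, in this order. There are arcs $A_a,A_c$ ending at $a,c$, and arcs $A_b,A_{c'}$ starting at $b,c'$. Suppose that $c'\notin A_b$. Then $A_b$ clashes with $A_{c'}$, so $A_{c'}\supseteq X_2\cup X_3$. The arc $A_a$ also clashes with $A_{c'}$, so it avoids $X_2\cup X_3$. Then $A_a$ and $A_b$ do not match, a contradiction. Thus $c'\in A_b$, and by symmetry $a\in A_c$. Now $A_b$ and $A_c$ intersect and clash, again a contradiction.
\end{proofc}

\begin{claim}\label{cl:Z}
If $Z\ne\varnothing$, then no part is split, and $Z$ is a single vertex complete to $M$.
\end{claim}

\begin{proofc}
Let $z\in Z$. Since $G$ is reduced, for each $r\in R$ there is $y_r\in M$ with $y_r\sim z$ and $r\in\yy_r$. By (W3), the arc of every neighbor of $z$ in $M$ lies within two consecutive parts.

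Suppose that $X_0=\{a,b\}$, so that $X_1=\{c\}$ and $X_4=\{f\}$. Let the arc of $w$ end at $a$ and the arc of $w'$ start at $b$. Suppose that $a,b\in\yy$ for some neighbor $y\in M$ of $z$. Then $\yy$ intersects $\ww$ and $\ww'$, so it clashes with neither. Thus $z\notin\ww\cup\ww'$. By (W3), and since they match, the arcs of $w,w'$ are $\{f,a\}$ and $\{b,c\}$. To avoid a clash, $\yy$ must contain both $f$ and $c$, which is impossible.

So $\yy_a$ and $\yy_b$ clash, and their arcs are $\{f,a\}$ and $\{b,c\}$. Take $d\in X_2$. If $c\in\yy_d$, then $\yy_d$ clashes with $\yy_a$ without matching it. So $c\notin\yy_d$, and $\yy_d$ clashes with $\yy_b$. Hence $\yy_d\supseteq X_2\cup X_3$, and $\{z,y_a,y_b,y_d\}$ is a $K_4$. Therefore no part is split.

Now every arc is a single vertex or two consecutive vertices. By (W2), two consecutive vertices are not both arcs. Suppose that $z\in\ww$. For $r\in\ww\cap R$, the set $\yy_r$ intersects $\ww$ and so does not clash with it, which forces $\yy_r\subseteq\ww$. Hence some $y_r$ has the same arc as $w$, and then $N(w)\subseteq N(y_r)$, a contradiction. So $Z$ is complete to $M$, and $|Z|=1$ because $G$ is reduced.
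\end{proofc}

Each vertex of $M$ is now determined by its arc, and we write, for example, $[fa]$ for the vertex with arc $\{f,a\}$. We call two intervals \emph{incompatible} if they clash but do not match. By (W2), they cannot both be arcs.

For a nonempty independent set $L\subseteq N(v)$, the set $L^+=L\cup\{w\in M:L\subseteq\ww\}$ is independent by (W1). Given a partition $L_1|L_2|L_3$ of $N(v)$ into independent sets, a vertex of $M$ is \emph{uncovered} if it lies in no $L_i^+$. The partition is \emph{valid} if the uncovered vertices form an independent set $J$. In that case the four independent sets $L_1^+,L_2^+,L_3^+,J\cup\{v\}$ cover $G$, so all of them are good. A class that meets $N(v)$ exactly in $L_i$ lies in $L_i^+$.

Fix a $5$-coloring. In each of the four cases below we find a class inside a good set, possibly after a cheap recoloring. Lemma~\ref{lem:good} then completes the proof. When no part is split, we write $X_i=\{i\}$.

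\textbf{Case 1: $Z=\{z\}$.}
By Claim~\ref{cl:Z}, $M$ is triangle-free and no part is split. The arcs cover $R$, because $G$ is reduced. By symmetry, the class of $z$ lies in $\{z,0,1\}$. It suffices to show that $z01|2|34$ or $z01|23|4$ is valid.

If the first is not valid, then $M$ contains one of the edges $[01][4]$, $[40][1]$, $[40][3]$. If the second is not valid, then $M$ contains one of $[01][2]$, $[12][0]$, $[12][3]$. Suppose that both fail. Consecutive single vertices are incompatible, so $M$ contains either the triangle $[40],[12],[3]$, or all of $[01],[2],[4]$. In the latter case, the arc containing $3$ is $[23]$ or $[34]$, and either one completes a triangle. This is a contradiction.

From now on, $Z=\varnothing$.

\textbf{Case 2: no part is split.}
By symmetry, the only possible one-vertex arcs are $[1]$ and $[4]$. Then $1|23|40$ and $4|01|23$ are valid. So we are done unless the coloring induces the partition $0|12|34$ on $R$. In that case, recolor each covered vertex with the color of a set that covers it. The two colors absent from $R$ now occur only on $v,[1],[4],[23]$. Give $v,[1],[4]$ one of these two colors that is not on $[23]$. The class of the other color lies in the good set $\{2,3\}^+$.

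\textbf{Case 3: exactly one part is split.}
Write the circular order as $a,b,c,d,e,f$, with $X_0=\{a,b\}$. Some arc ends at $a$, and some arc starts at $b$. As $[a]$ and $[b]$ are incompatible, we may assume by reflection that $[a]$ is absent. Then $[fa]$ or $[efa]$ is present, which excludes $[ab],[abc],[c]$. Any arc starting at $b$ excludes $[f]$. Hence
\[
M\subseteq\{[fa],[efa],[fab],[b],[bc],[bcd],[d],[e],[cd],[de],[ef]\}.
\]
Consider the following five partitions.
\begin{center}
\begin{tabular}{llll}
\toprule
 & partition & possible uncovered vertices & possible edges among them\\
\midrule
$\pi_1$ & $fa|bc|de$ & $[b],[d],[e],[cd],[ef]$ & $[cd][e],\ [cd][ef],\ [d][ef]$\\
$\pi_2$ & $fab|cd|e$ & $[b],[d],[fa],[bc]$ & $[fa][bc]$\\
$\pi_3$ & $abc|d|ef$ & $[b],[e],[fa],[bc],[fab]$ & $[fa][bc],\ [e][fab]$\\
$\pi_4$ & $fab|c|de$ & $[b],[d],[e],[ef],[fa],[efa]$ & $[b][efa],\ [d][ef],\ [d][efa]$\\
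$\pi_5$ & $abc|de|f$ & $[b],[d],[e],[bc],[cd],[bcd]$ & $[e][cd],\ [e][bcd]$\\
\bottomrule
\end{tabular}
\end{center}
Every arc containing $a$ contains $f$ and avoids $c$. So the class of $a$ lies in $\{f,a\}^+$, $\{f,a,b\}^+$ or $\{a,b,c\}$.

Suppose that $[b]$ is present. It excludes $[fa],[cd],[ef]$, so $\pi_1$ and $\pi_2$ are valid. Since $[fab]$ and $[bcd]$ are incompatible, $\pi_3$ or $\pi_5$ is valid. So the class of $a$ lies in a good set.

Suppose that $[b]$ is absent. Then $[bc]$ or $[bcd]$ is present, which excludes $[fab]$. If $[fa]$ and $[bc]$ are both present, they exclude $[e],[cd],[d],[ef]$. Then $\pi_1,\pi_4,\pi_5$ are valid, and again the class of $a$ lies in a good set. Otherwise $\pi_2$ and $\pi_3$ are valid. So is $\pi_4$ or $\pi_5$, because $[d]$ and $[e]$ are incompatible. The class of $d$ meets $R$ in $\{d\}$, $\{c,d\}$ or $\{d,e\}$, so it lies in a good set.

\textbf{Case 4: two parts are split.}
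Write the circular order as $a,b,c,d,d',e,f$, with $X_0=\{a,b\}$ and $X_2=\{d,d'\}$. The configuration has a reflection fixing $c$. There are arcs ending at $a$, starting at $b$, ending at $d$, and starting at $d'$. Any arc ending at $a$ excludes $[cd]$. By reflection, $[bc]$ is also absent.

Suppose that $[bcd]$ is absent. Then the arc ending at $d$ is $[d]$ or $[abcd]$, and either one excludes $[efa]$. So $[b]$ is absent, as no arc ending at $a$ could match it. Thus $[bcdd']$ is present, and by reflection so is $[abcd]$. The latter excludes $[fa]$, so $[a]$ is present, and by reflection so is $[d']$. The edges $[a][bcdd']$ and $[d'][abcd]$ now form a $2K_2$, a contradiction.

So $[bcd]$ is present. It excludes $[a],[d'],[e],[f],[ef]$. Since $[fa]$ and $[d'e]$ are incompatible, we may assume by reflection that $[fa]$ is absent. Then $[efa]$ is present, and it excludes $[c]$ and $[d]$.

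An arc containing $X_0$ intersects $[efa]$ and $[bcd]$, so to avoid a clash it would have to contain $f$ and $c$. Similarly, an arc containing $X_2$ would have to contain $c$ and $e$. No arc contains three consecutive parts, so
\[
M\subseteq\{[b],[bcd],[efa],[d'e],[d'ef]\}.
\]
The only possible edges of $M$ are $[b][efa]$ and those from $[bcd]$ to the last three vertices. Hence $fab|cdd'|e$ and $fa|bc|dd'e$ are valid.

If the class of $v$ contains $[bcd]$, it lies in $\{v,[b],[bcd]\}$, which is good by the first partition. Otherwise, give $[d'e]$ and $[d'ef]$ the color of $v$. The class of $d'$ then lies in $\{c,d,d'\}$ or $\{d,d',e\}$, and so in a good set.
\end{proof}

\section{Proofs of Key Lemmas~\ref{key:cluster} and~\ref{key:separator}}\label{sec:clusters}

\begin{proof}[Proof of Key Lemma~\ref{key:cluster}]
We use the notation $S,Q,T,O$ of Lemma~\ref{lem:cluster}. Let $D$ be a component of $O$, and let $\alpha$ be a color present on $S$. Then $\alpha$ is absent from $N(D)\subseteq Q$. We can cheaply recolor $D$ with exactly $\chi(D)$ colors, one of which is $\alpha$. Indeed, if more than $\chi(D)$ colors are absent from $N(D)$, use $\PP(\chi(D))$. Otherwise $D$ already has such a coloring. When we do this for every $D$, we say that we \emph{spread $\alpha$}.

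The first claim holds for an arbitrary cluster $B$.

\begin{claim}\label{cl:mono}
If some $k$-coloring $\psi$ is constant on $S$, then every $(k+1)$-coloring that is constant on $S$ can be settled.
\end{claim}

\begin{proofc}
Spread the color of $S$, and let $I$ be its class. The coloring $\psi$ uses at most $k-1$ colors on $Q\cup T$, namely those other than $\psi(S)$. For each component $D$ of $O$, at least $\chi(D)-1$ of these colors are absent from $N(D)$, and they suffice to color $D\setminus I$. So $I$ is good.
\end{proofc}

Fold $S$, and write $S=\{s_1,\dots,s_m\}$, where $m\le3$ is the width of $B$. Let $D$ be a component of $O$ with an edge. Then $D$ is a cluster, and $B$ is disjoint from and anticomplete to $N(D)$. So $D$ has width at most $2$, by Lemma~\ref{lem:cluster}(iv).

Fold the union of the sets $N(D)$ over all such $D$. This deletes only vertices of $Q\setminus B$. If $u\in N(D)$ and $N(u)\subseteq N(u')$, then $u'\in N(D)$. Hence, after the fold, $|N(D)|\le2$ for each such $D$.

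Let $T_i$ be the set of vertices of $T$ whose only nonneighbor in $S$ is $s_i$. By Lemma~\ref{lem:laminar}, for $m\ge2$ these sets are nonempty and pairwise complete.
\begin{itemize}
\item If $m=1$, then $T=\varnothing$.
\item If $m=2$, then $T=T_1\cup T_2$, and we may assume that $T_2$ is independent.
\item If $m=3$, then $O=\varnothing$ and each $T_i$ is independent. By Lemma~\ref{lem:laminar}, we may assume that the set $T_0$ of remaining vertices of $T$ is anticomplete to $\{s_1,s_2\}$. Then $T_0$ is complete to $T_3$ and anticomplete to $T_1\cup T_2$. Its components are homogeneous, by Lemma~\ref{lem:cluster}(iii). Let $K$ be the component of $N(s_3)=Q\cup T_0\cup T_1\cup T_2$ containing $T_1\cup T_2$.
\end{itemize}
Put $s=s_m$ and $S'=S\setminus\{s\}$. In every case, $V(G)\setminus N(s)=\{s\}\cup S'\cup T_m\cup O$, and $T_m$ is independent and complete to $S'$.

Suppose first that $k=5$. The class of $s$ meets at most one of $S'$ and $T_m$. Enlarge it to contain one of them entirely, spread its color, and call the resulting class $I$. To color $G-I$, use three colors on the triangle-free graph $N(s)$ and a fourth on the other of $S',T_m$. For each component $D$ of $O$ with an edge, $D\setminus I$ is bipartite. It can use the fourth color together with one of the first three that is absent from $N(D)$. So $I$ is good, and we are done.

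From now on $k\in\{3,4\}$. We verify the two hypotheses of Claim~\ref{cl:mono}.

\begin{claim}
We may assume that some $k$-coloring is constant on $S$.
\end{claim}

\begin{proofc}
If $\chi(Q)\ge k-1$, every $k$-coloring is constant on $S$. This covers the case $\chi(B)=k-1$. So let $k=4$ and $m=3$, with $Q$ bipartite. A nonbipartite component of $T_0$ would be a cluster of chromatic number $k-1$, and we could apply that case of the lemma to it instead. So assume that $T_0$ is bipartite. We show that $Q\cup T=N(s_3)\cup T_3$ is $3$-colorable.

Fix $t_1\in T_1$ and $t_2\in T_2$. If $t\in T_0$ is adjacent to $q\in Q$, then $q$ is adjacent to $t_1$ or $t_2$, as otherwise $tqs_1t_2t_1$ is an induced $P_5$. Hence each component of $N(s_3)$ other than $K$ lies in $Q$ or in $T_0$, and is bipartite. We are done if $K$ is bipartite.

Otherwise $K$ is a blow-up of $C_5$. Let $X$ be the part complete to $t_2$ that does not contain $t_1$, and let $X'$ be the part complete to $t_1$ that does not contain $t_2$. Then $X\subseteq Q\cup T_1$ and $X'\subseteq Q\cup T_2$. These two parts are anticomplete to each other, so one of them, say $X$, lies in $Q$. As $X\cup T_3$ is complete to the edge $s_1t_2$, it is independent. Since $N(s_3)\setminus X$ is bipartite, the claim follows.
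\end{proofc}

It remains to make $S$ monochromatic, or to settle the coloring in another way.

\textbf{Case 1: $S$ has three colors.}
As $B$ needs two further colors, $k=4$. Say $s_i$ has color $i$. Then $Q$ is colored from $\{4,5\}$, and so is bipartite.

One of $Q\cup T_1$ and $Q\cup T_2$ is bipartite. Indeed, if $Q\cup T_2$ is not, it contains an induced $C_5$ through some $t\in T_2$, and both neighbors of $t$ on this cycle lie in $Q$. Then $K$ is a blow-up of $C_5$. Every vertex of $T_1$ is adjacent to $t$, and so shares a part with one of these two neighbors. Thus $Q\cup T_1$ retracts onto $Q$. By symmetry, assume that $Q\cup T_1$ is bipartite.

Give $T_i$ the color $i$, for $i=1,2,3$. A vertex of $T_0$ with a neighbor in $Q$ is isolated in $T_0$, because the components of $T_0$ are homogeneous and $N(s_3)$ is triangle-free. Give these vertices the color $1$. Now no vertex of $N(Q\cup T_1)$ has color $4$ or $5$, so Lemma~\ref{lem:eliminate} removes color $1$ from $Q\cup T_1$. Recolor $s_2$ with $1$. This reduces Case~1 to Case~2.

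\textbf{Case 2: $S$ has two colors.}
Say these are $1$ and $2$, and $s$ has color $2$. If color $2$ occurs on $S'$, then it is absent from $N(s)\cup T_m$, and we can give it to all of $S$. So assume that $S'$ has color $1$.

Suppose that $O$ is bipartite. Recolor it from $\{1,2\}$. This is cheap, since a component that uses another color has at least three colors absent from its neighborhood. Give $T_m$ the color $2$. Every vertex outside $N(s)$ now has color $1$ or $2$, and $\chi(N(s))\le k-1$. Lemma~\ref{lem:eliminate}, with $\Gamma=\{3,\dots,k+1\}$, removes color $1$ from $N(s)$. We then recolor $s$ with $1$.

Suppose finally that some component $D$ of $O$ is not bipartite. Then $k=4$, $m=2$, and every $4$-coloring is constant on $N(D)$. If the current coloring is constant on $N(D)$, apply Claim~\ref{cl:mono} to $D$. Otherwise we may assume that $N(D)=\{p,p'\}\subseteq Q$, with colors $3$ and $4$. We keep the colors of $s_1,s_2,p,p'$ fixed and remove color $2$ from $T_2$. After that, $s_1$ can take color $2$.

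Let $E$ be a component of $T_1$ or $T_2$ that is anticomplete to $\{p,p'\}$. Apply Lemma~\ref{lem:cluster}(iii) to $D$. Among the vertices outside $N(D)$ and anticomplete to it, the component containing $E$ is homogeneous. Its vertices therefore agree on $S$, so it equals $E$. Hence $N(E)$ is complete to $\{p,p'\}$, and
\begin{equation}\label{eq:E}
\text{colors $3$ and $4$ are absent from $N(E)$.}
\end{equation}

We first remove color $5$ from $T_1$. Each component $E$ of $T_1$ is homogeneous, and color $1$ is absent from $N(E)\subseteq N(s_1)\cup\{s_2\}$. If $E$ is a single vertex, give it color $1$. Otherwise $N(E)$ is independent and contains $s_2$, so it avoids $p$ and $p'$. By~\eqref{eq:E}, we may apply Lemma~\ref{lem:eliminate} to $E$ with $\Gamma=\{1,3,4\}$.

Now let $t\in T_2$. If $t\not\sim p,p'$, give it color $3$, using~\eqref{eq:E}. Otherwise, say $t\sim p$; the case $t\sim p'$ is symmetric. Any neighbor $q$ of $t$ with color $5$ lies in $Q$, and $q\not\sim p$, as otherwise $\{q,p,t,s_1\}$ is a $K_4$. The component of $G-(N(D)\cup N(p))$ containing $q$ is homogeneous, so it is complete to the edge $s_1t$. It is therefore $\{q\}$. Thus $N(q)\subseteq N(p)\cup\{p'\}$, and $q$ can take the color of $p$. After recoloring all such $q$, give $t$ the color $5$.

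Only vertices of the independent set $T_2$ ever receive color $5$ in this procedure, so it is cheap.
\end{proof}

\begin{proof}[Proof of Key Lemma~\ref{key:separator}]
Let $S$ be a minimal set separating the two edges, and let $A,B$ be the components of $G-S$ containing them. Every vertex of $S$ has neighbors in both $A$ and $B$. Since $G$ is $P_5$-free, no vertex is mixed on two components of $G-S$. So $S=T\cup U\cup W$, where
\begin{itemize}
\item $T$ is complete to $A$, and each of its vertices is mixed on $B$;
\item $U$ is complete to $B$, and each of its vertices is mixed on $A$;
\item $W$ is complete to $A\cup B$.
\end{itemize}
Neither $A$ nor $B$ is a cluster, so $T,U\ne\varnothing$. The sets $T\cup W$ and $U\cup W$ are independent, and $A$ and $B$ are triangle-free. Given $t\in T$ and $u\in U$, we write $b'$ for a nonneighbor of $t$ in $B$, and $a'$ for a nonneighbor of $u$ in $A$.

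\begin{claim}
$A$ is bipartite, and each $u\in U$ is adjacent to exactly the vertices of one side of $A$. The same holds for $B$ and $T$.
\end{claim}

\begin{proofc}
Suppose that some component of $A\setminus N(u)$ has an edge. Some $a\in A\cap N(u)$ has a neighbor in it, and $a$ is mixed on it since $A$ is triangle-free. This gives an induced path $buaxx'$ with $b\in B$, a contradiction. So $A\setminus N(u)$ is independent.

Take $t\in T$. If $t\sim u$, then $A\cap N(u)$ is independent, since $G$ is $K_4$-free. If $t\not\sim u$, then the path $b'uata'$ shows that every $a\in A\cap N(u)$ is adjacent to $a'$. So $A\cap N(u)$ is independent in this case as well.
\end{proofc}

We may therefore fold $A$ and $B$ onto dominating edges $a_1a_2$ and $b_1b_2$. Put $U_i=U\cap N(a_i)$ and $T_i=T\cap N(b_i)$. Let $C=V(G)\setminus(A\cup B\cup S)$. The path $a'tcub'$ shows that
\begin{equation}\label{eq:tu}
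\text{if $t\in T$ and $u\in U$ have a common neighbor $c\in C$, then $t\sim u$.}
\end{equation}

Every component of $C$ is homogeneous. Otherwise there are an edge $cc'$ in it and a vertex $w\in W$ adjacent to $c$ but not to $c'$. No $t\in T$ is mixed on this component, so the path $c'cwa_1t$ shows that $t\sim c,c'$. The same holds for $u\in U$, and~\eqref{eq:tu} gives a $K_4$.

By~\eqref{eq:tu}, a component of $C$ with an edge is anticomplete to $U$ or to $T$. Consider any component anticomplete to $U$. It is bipartite, and its neighborhood is complete to $\{a_1,a_2\}$. Recolor it with the colors of $a_1$ and $a_2$. This is cheap by $\PP(2)$, since three colors are available if it uses any other color. Then retract it onto $a_1a_2$, using Lemma~\ref{lem:fold}. Treat components anticomplete to $T$ symmetrically.

Now $C$ is independent, and each of its vertices has neighbors in both $T$ and $U$. For all $i,j\in\{1,2\}$, the sets
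\begin{equation}\label{eq:four}
\{a_i,b_j\}\cup C,\qquad \{a_{3-i},b_{3-j}\},\qquad T\cup W,\qquad U
\end{equation}
form a $4$-coloring. So $k\le4$.

\textbf{Case 1: $k=4$.}
The sets in~\eqref{eq:four} are good. So we are done unless the classes of $a_1,a_2,b_1,b_2$ meet $U_2,U_1,T_2,T_1$, respectively. These are then four distinct classes.

For $c\in C$, $u\in U_1$ and $u'\in U_2$, the path $cub_1u'a_2$ shows that $c\sim u$ implies $c\sim u'$. The converse holds by symmetry, so $C$ is complete to $U$. Likewise $C$ is complete to $T$. The path $cta_1wb'$ now shows that $C$ is complete to every $w\in W$.

Give $U_2$ the color of $a_1$, and $U_1$ the color of $a_2$. The fifth class then lies in $C$ or in $T\cup W$, and so in a good set.

\textbf{Case 2: $k=3$.}
A $3$-coloring $\psi$ is constant on $T\cup W$ and on $U\cup W$.

Suppose that $\psi(T)=\psi(U)$. Then $S$ is independent, $C=\varnothing$ by~\eqref{eq:tu}, and each $\{a_i,b_j\}$ is good. If there were $u_1\in U_1$ and $u_2\in U_2$, then $u_2b'u_1a_1t$ would be an induced $P_5$ for any $t\in T$. So we may assume that $U_2=\varnothing$. The class of $a_1$ then lies in some $\{a_1,b_j\}$.

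Suppose that $\psi(T)\ne\psi(U)$, so that $W=\varnothing$. One of $a_1,a_2$ has the color $\psi(U)$, so we may assume that $U=U_1$, and similarly that $T=T_1$. The set $I=\{a_1,b_1\}\cup C$ is good, since $G-I$ has sides $\{a_2\}\cup U$ and $\{b_2\}\cup T$.

As $a_1$ and $b_1$ are complete to $S$, we are done unless, up to renaming, $a_1,b_2$ have color $1$ and $a_2,b_1$ have color $2$. Then $S$ is colored from $\{3,4\}$. Give $C$ the color $1$, and use Lemma~\ref{lem:eliminate} with $\Gamma=\{3,4\}$ to remove color $1$ from the bipartite graph $S\cup\{b_2\}$. The class of color $1$ now lies in $I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}(i), it suffices to prove $\PP(k)$ for $k\le5$. By induction and Lemma~\ref{lem:step}, we need only settle a $(k+1)$-coloring of a connected $k$-chromatic graph $G$, where $2\le k\le5$.

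If $k=2$, the class of an end of a dominating edge lies in one side of $G$, which is good. So let $k\ge3$. By Key Lemma~\ref{key:cluster}, we may assume that $G$ has no clusters unless $k=4$, and that all clusters are bipartite and of width at most $2$. By Key Lemma~\ref{key:separator}, we may assume that every induced $2K_2$ has an edge inside a cluster.

If there are no clusters, then $G$ is $2K_2$-free, so $k\le4$. Theorem~\ref{thm:known}(iii) handles $k=3$, and Key Lemmas~\ref{key:nowheel} and~\ref{key:wheel} handle $k=4$. We may therefore assume that $G$ has a cluster and $k=4$.

Distinct clusters $B,B'$ are disjoint and anticomplete. Indeed, if they are disjoint and joined by an edge, they contain a $K_4$. Suppose that they intersect, with $B'\not\subseteq B$. Since $B'$ is connected, some vertex of $B'\setminus B$ is complete to $B$. As $B'$ is triangle-free, $B\not\subseteq B'$, so likewise some vertex of $B\setminus B'$ is complete to $B'$. The set $B\cup B'$ is connected and homogeneous and contains a triangle, so it is $V(G)$. Then $V(G)=B\cup N(B)$ is $3$-colorable, a contradiction.

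Fold the union of the sets $N(B)$ over all clusters $B$. As in the proof of Key Lemma~\ref{key:cluster}, this leaves $|N(B)|\le2$ for each of them. Deleting these clusters gives a $2K_2$-free graph $G'$. By Key Lemmas~\ref{key:nowheel} and~\ref{key:wheel}, or by $\PP(3)$, the coloring of $G'$ can be recolored cheaply until it uses only four colors.

Follow this walk in the folded graph. When a vertex of $N(B)$ is about to change color, at most three colors occur on $N(B)$ just before or just after the step. Before taking the step, recolor $B$ with two other colors, using $\PP(2)$. At the end, recolor $B$ with two of the four final colors that are absent from $N(B)$. Since $|N(B)|\le2$, each cluster is recolored a bounded number of times. This settles the coloring.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Sufficiency follows from Theorem~\ref{thm:main} and the result of~\cite{BCM} quoted in the introduction.

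For necessity, color $C_6$ or $C_{12}$ with the repeating pattern $1,2,3$. No vertex can be recolored, so these bipartite graphs are not recolorable. Hence $F$ is an induced subgraph of both, and therefore of $P_5$.

By~\cite{BCH}, some $4$-chromatic $2K_2$-free graph has a $5$-coloring in which no vertex can be recolored. This graph is $K_5$-free, so for $t\ge5$ the graph $F$ must also be $2K_2$-free. Every $2K_2$-free induced subgraph of $P_5$ is an induced subgraph of $P_4$ or $P_3+P_1$.
\end{proof}

\end{document}
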